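\documentclass[12pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bc{\begin{center}} \def\ec{\end{center}} \def\noi{\noindent}
\def\s{\sigma} \def\g{\gamma} \def\la{\lambda} \def\ka{\kappa}
\def\al{\alpha} \def\bt{\beta} \def\dl{\delta} \def\ep{\varepsilon}
\def\Z{\mathbb Z} \def\P{\mathbb P} \def\E{\mathbb E}
\def\PP{\mathcal P} \def\PPb{\overline{\PP}} \def\iy{\infty}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\bc{\bf\large Blocks and Gaps in the Asymmetric Simple\\[1ex]
Exclusion Process: A Proof by Monotonicity}\ec

\begin{abstract}
For the asymmetric simple exclusion process with step initial condition, Tracy
and Widom found the KPZ-regime asymptotics of the probability that a given
particle is at a given site and starts a block, or is followed by a gap. Their
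proof analyzes a multiple contour integral of Fredholm determinants. We deduce
both results, and the corresponding one for every finite pattern of particles
and holes, from the convergence in distribution of the position of a single
particle. The deduction is elementary. Its main tool is the fact that moving a
particle against the drift never makes a configuration less likely.
\end{abstract}

\bc{\bf I. Introduction}\ec

In the \textit{asymmetric simple exclusion process} (ASEP) of Spitzer \cite{Sp},
each particle on $\Z$ attempts jumps to the right neighboring site at rate $p$
and to the left one at rate $q=1-p$, and an attempt succeeds if the target is
empty. We take $0\le p<q$ and \textit{step initial condition}, in which the
occupied sites are $1,2,3,\ldots$. The macroscopic density profile, and the
convergence of local statistics to a Bernoulli measure, go back to Rost
\cite{Ro} for $p=0$; for general $p$ see \cite{AV,BF,Li}.

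The fluctuations were determined by Tracy and Widom. Let $x_m(t)$ be the
position at time $t$ of the particle that started at $m$, and put
\[\g=q-p,\ \ \ \s=m/t,\ \ \ c_1=-1+2\sqrt\s,\ \ \
c_2=\s^{-1/6}(1-\sqrt\s)^{2/3}.\]
Theorem 3 of \cite{tw2} states that for $0\le p<q$
\be\lim_{t\to\iy}\P\big(x_m(t/\g)\le c_1\,t+c_2\,s\,t^{1/3}\big)=F_2(s),
\label{weak}\ee
uniformly for $\s$ in compact subsets of $(0,1)$. Here $F_2$ is the GUE
Tracy--Widom distribution function, which has a continuous and strictly positive
density \cite{tw1}.\footnote{Both sides of (\ref{weak}) are monotone in $s$ and
$F_2$ is continuous, so the convergence is also uniform in $s$.}

In \cite{tw4} they went from this statement about windows of $t^{1/3}$ sites to
statements about individual sites. Denote by $\PP_L(x,m,t)$ the probability that
$x_{m+i}(t)=x+i$ for $0\le i<L$, so that the $m$th particle starts an $L$-block
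at $x$. Denote by $\PPb_G(x,m,t)$ the probability that $x_m(t)=x$ and
$x_{m+1}(t)>x+G$, so that it is at $x$ and is followed by a gap of at least $G$
sites. By the \textit{KPZ regime} we mean that $t\to\iy$ and the integers $m$ and
$x$ satisfy
\[m=\s t,\ \ \ x=c_1\,t+c_2\,s\,t^{1/3},\]
with $\s$ in a compact subset of $(0,1)$ and $s$ in a bounded set. All error
terms below are uniform in such $\s$ and $s$. We give a new proof of the
following results of \cite{tw4}.

\medskip\noi{\bf Theorem 1}. For each $L\ge1$, in the KPZ regime,
\[\PP_L(x,m,t/\g)=c_2^{-1}\,\s^{(L-1)/2}\,F_2'(s)\,t^{-1/3}+o(t^{-1/3}).\]

\noi{\bf Theorem 2}. For each $G\ge0$, in the KPZ regime,
\[\PPb_G(x,m,t/\g)=c_2^{-1}\,(1-\sqrt\s)^G\,F_2'(s)\,t^{-1/3}+o(t^{-1/3}).\]

\noi{\bf Corollary}. Given $x_m(t/\g)=x$, the $m$th particle starts an $L$-block
with probability $\s^{(L-1)/2}+o(1)$, and is followed by a gap of at least $G$
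sites with probability $(1-\sqrt\s)^G+o(1)$.\medskip

To get the corollary, divide by $\PP_1(x,m,t/\g)$. The two theorems are special
cases of one that allows any pattern of particles and holes.

\medskip\noi{\bf Theorem 3}. Fix $L\ge1$, and let
$S\subset W=\{x,\ldots,x+L-1\}$. In the KPZ regime, the probability that at time
$t/\g$ exactly $m-1$ particles lie to the left of $x$, and the set of occupied
sites in $W$ is $S$, equals
\[c_2^{-1}\,(\sqrt\s)^{|S|-1}\,(1-\sqrt\s)^{L-|S|}\,F_2'(s)\,t^{-1/3}
+o(t^{-1/3}).\]

The proof of Theorem 1 in \cite{tw4} begins with an exact formula from
\cite{tw3}, an $(L+1)$-fold integral of a Fredholm determinant. It deforms the
operator, refines the saddle point analysis behind (\ref{weak}) so as to capture
a term of order $t^{-1/3}$, and evaluates an $L$-fold integral by residues.
Johnson \cite{Jo} extended that method to step Bernoulli initial condition. Our
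proof has none of these steps. It uses only the statement (\ref{weak}), the
regularity of $F_2$ mentioned after it, and the usual Poisson clock construction
of ASEP.

There are three lemmas. Lemma 1 says that a configuration becomes no less likely
when a particle is moved to the right. Lemma 2 derives an upper tail bound from
(\ref{weak}) and subadditivity. In Lemma 3 we move particles between $W$ and its
two flanks, and find that the probabilities in Theorem 3, divided by their
Bernoulli weights, are almost independent of $S$ and almost decreasing in the
number of particles to the left of $x$. An almost monotone sequence is determined
by its local averages, and (\ref{weak}) supplies those.

Several of the ideas have precedents. Lemma 1 is a relative of the lemma of Peres
and Winkler \cite{PW} that a monotone system started from an extreme state has a
monotone density with respect to its reversible measure; see \cite{La,GNS} for
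exclusion processes. Used here, that lemma would lose a factor $q/p$ for each
step the particle is moved. We avoid the loss by comparing with counting measure
instead. The subadditivity in Lemma 2 is Rost's \cite{Ro}. Ganguly and Hegde
\cite{GH} use superadditivity to improve stretched exponential tail bounds in last
passage percolation, and our argument is in the same spirit but starts from
tightness. Two-sided tail bounds for ASEP are known \cite{ACG}, but we do not need
them. The last step is the classical Tauberian argument with a one-sided condition
\cite{Ha}.

\bc{\bf II. Moving a particle to the right}\ec

Describe a configuration by its counting function $h$, where $h(y)$ is the number
of particles at sites $\le y$. The step configuration is $h_0(y)=y^+=\max(y,0)$.
Let $\Omega$ be the countable set of functions $h:\Z\to\Z$ that have increments
$0$ or $1$ and agree with $h_0$ at all but finitely many sites. Every
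$h\in\Omega$ satisfies $h\ge h_0$.

Attach to each bond $(y,y+1)$ two independent Poisson clocks, of rates $q$ and
$p$. When one rings a jump across the bond is attempted, to the left or to the
right respectively. This replaces $h(y)$ by
\[\min\big(h(y-1)+1,\;h(y+1)\big)\ \ \ \text{or}\ \ \
\max\big(h(y-1),\;h(y+1)-1\big).\]
Both rules preserve order and commute with adding a constant. Hence, whatever the
two rates are, \textit{an inequality between two counting functions persists if
they are run with the same clocks}. The leftmost particle and the rightmost hole
move at bounded rates, so a process started in $\Omega$ makes finitely many jumps
in finite time and stays in $\Omega$. Write $P_t(h,h')$ for its transition
probabilities.

\medskip\noi{\bf Lemma 1}. If $h,h'\in\Omega$ and $h'\le h$, then
$P_t(h_0,h)\le P_t(h_0,h')$. In particular this holds if $h'$ is obtained from $h$
by moving one particle to an empty site anywhere to its right.

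\medskip\noi{\bf Proof}. Let a star refer to the process with $p$ and $q$
interchanged. A configuration $g\in\Omega$ is empty far to the left and full far
to the right. So if $n$ of its particles are free to jump right, then $n+1$ are
free to jump left. The total jump rates out of $g$ in the two processes are
therefore
\[R(g)=q(n+1)+pn,\ \ \ R^*(g)=p(n+1)+qn=R(g)-\g.\]
A trajectory that visits $g_0=h_0,g_1,\ldots,g_k=h$, staying for times
$t_0,\ldots,t_k$ with sum $t$, has probability density
\[\prod_{i=1}^k r(g_{i-1},g_i)\cdot\exp\Big(-\sum_{i=0}^k t_i\,R(g_i)\Big),\]
where $r$ denotes the jump rate. Since $r^*(g_i,g_{i-1})=r(g_{i-1},g_i)$, this is
$e^{-\g t}$ times the density of the reversed trajectory in the starred process.
Summing over trajectories gives
\[P_t(h_0,h)=e^{-\g t}\,P_t^*(h,h_0).\]
Now run the starred process from $h$ and from $h'$ with the same clocks. The
second copy stays between $h_0$ and the first, so it equals $h_0$ whenever the
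first does. Thus $P_t^*(h,h_0)\le P_t^*(h',h_0)$.\qed

\bc{\bf III. The upper tail}\ec

Let $N_t$ be the counting function at time $t/\g$ with step initial condition,
and for real $y$ set
\[H_t(y)=\frac{(t+y)^2}{4t},\ \ \
Y_t(y)=\frac{N_t(\lceil y\rceil)-H_t(y)}{t^{1/3}}.\]
We first restate (\ref{weak}). Put $r=(t+y)/2t$ and $\ka(r)=(r(1-r))^{2/3}$. The
event $Y_t(y)\ge u$ is the same as $x_k(t/\g)\le\lceil y\rceil$, where
$k=\lceil r^2t+u\,t^{1/3}\rceil$. The constants belonging to $\s=k/t$ satisfy
$c_1t=y+u\,t^{1/3}/r+O(1)$ and $c_2=\ka(r)/r+o(1)$. Hence
\be\P(Y_t(y)\ge u)=F_2(-u/\ka(r))+o(1),\label{weakY}\ee
uniformly for bounded $u$ and for $y/t$ in compact subsets of $(-1,1)$.

\medskip\noi{\bf Lemma 2}. For each compact $V\subset(-1,1)$ there are $\la,T>0$
such that $\E\,e^{\la Y_t(vt)}\le2$ for all $v\in V$ and $t\ge T$.

\medskip\noi{\bf Proof}. For integers $y$ and $z$ we have
$N_t(z)\le N_t(y)+(z-y)^+$. As a function of $z$, the right side is a translate of
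$h_0$ plus a constant. Running both sides with the clocks after time $t/\g$ gives
\[N_{t+t'}(y+y')\le N_t(y)+N'_{t'}(y'),\]
where $N'$ is a copy of $N$ independent of $N_t$. Apply this seven times, and note
that $\lceil 8vt\rceil\le8\lceil vt\rceil$ and $H_{8t}(8vt)=8H_t(vt)$. We find
that $2\,Y_{8t}(8vt)$ is at most a sum of eight independent copies of $Y_t(vt)$.
So for $\la>0$, with $M(t)=\sup_{v\in V}\E\,e^{\la Y_t(vt)}$,
\[\E\,e^{2\la Y_{8t}(8vt)}\le M(t)^8.\]

By (\ref{weakY}) there are $K,T\ge1$ such that $\P(Y_t(vt)\ge K)\le2^{-10}$ for
all $v\in V$ and $t\ge T$. Splitting according to whether $Y_{8t}(8vt)<K$, and
using the Cauchy--Schwarz inequality on the complement, we obtain
\be M(8t)\le e^{\la K}+2^{-5}M(t)^4\ \ \ \ (t\ge T).\label{rec}\ee

The constants $K$ and $T$ do not depend on $\la$, which we now choose. The value
$N_t(z)$ exceeds $z^+$ by at most the number of rings of one clock. So for
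$T\le t\le8T$ and $v\in V$, the variable $Y_t(vt)$ is at most $8T+1$ plus a Poisson
variable of mean $8qT/\g$. Hence for small enough $\la$ we have both $M(t)\le2$ on
$[T,8T]$ and $e^{\la K}\le3/2$. Then (\ref{rec}) shows that $M(t)\le2$ implies
$M(8t)\le2$, and the bound extends to all $t\ge T$.\qed

\bc{\bf IV. Comparing patterns}\ec

From now on we are in the KPZ regime, $t$ is large, and all events refer to time
$t/\g$. The letter $C$ denotes constants depending only on $p$, $L$ and the sets to
which $\s$ and $s$ are confined. Set
\[\rho=\sqrt\s,\ \ \ \ka=\ka(\rho)=\rho\,c_2,\ \ \ N=N_t(x-1).\]
For $S\subset W$ let $D(k,S)$ be the event that $N=k$ and the set of occupied sites
in $W$ is $S$. Define
\[\pi(S)=\rho^{|S|}(1-\rho)^{L-|S|},\ \ \ f(k,S)=\frac{\P(D(k,S))}{\pi(S)}.\]
In this notation Theorem 3 says that
\be t^{1/3}f(m-1,S)=F_2'(s)/\ka+o(1).\label{goal}\ee
We shall use the identity
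\be H_t(y)=m+\rho\,(y-c_1t)+\frac{(y-c_1t)^2}{4t}.\label{H}\ee

\noi{\bf Lemma 3}. Suppose $j$ and $k$ are within $t^{1/3}$ of $m$, and $j\ge k+L$.
Then for any $S,S'\subset W$,
\[f(j,S)\le f(k,S')+C\,t^{-1/3}\,\P(k\le N\le j)^{1/2}.\]

\noi{\bf Proof}. Let $\ell=\lceil t^{2/3}\rceil$. Let $A$ consist of the $\ell$
sites just to the left of $W$ and $B$ of the $\ell$ sites just to its right, and
let $\al$ and $\bt$ be the fractions of occupied sites in $A$ and $B$. With
$a=x-1-\ell$ and $b=x+L-1+\ell$ we have
\[\ell\al=N-N_t(a),\ \ \ \ell\bt\le N_t(b)-N.\]
By (\ref{H}), $H_t(a)=m-\rho\ell+O(t^{1/3})$ and $H_t(b)=m+\rho\ell+O(t^{1/3})$.
Therefore on the event $|N-m|\le t^{1/3}$,
\be\al\ge\rho-Z\,t^{-1/3},\ \ \ \bt\le\rho+Z\,t^{-1/3},\ \ \
\text{where}\ \ Z=C+Y_t(a)^++Y_t(b)^+.\label{flanks}\ee
Lemma 2 gives $\E\,Z^2\le C$. Put $\ep_i=t^{-1/3}\,\E[Z;\,N=i]$. In what follows all
values of $N$ that occur lie between $k$ and $j$, so (\ref{flanks}) applies.

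Let $U\subset W$ and $w\in W\setminus U$, and write $U'=U\cup\{w\}$. For $z\in B$,
moving the particle at $w$ to $z$ maps the event
$D(i,U')\cap\{z\text{ empty}\}$ injectively into
$D(i,U)\cap\{z\text{ occupied}\}$. By Lemma 1 the second event is at least as
likely as the first. Averaging over $z\in B$ gives
\[\E[1-\bt;\,D(i,U')]\le\E[\bt;\,D(i,U)].\]
For $z\in A$, moving a particle from $z$ to $w$ lowers $N$ by one, and maps
$D(i+1,U)\cap\{z\text{ occupied}\}$ injectively into
$D(i,U')\cap\{z\text{ empty}\}$. So in the same way
\[\E[\al;\,D(i+1,U)]\le\E[1-\al;\,D(i,U')].\]
Inserting (\ref{flanks}) into these two inequalities, we get
\begin{align*}
(1-\rho)\,\P(D(i,U'))&\le\rho\,\P(D(i,U))+\ep_i,\\
\rho\,\P(D(i+1,U))&\le(1-\rho)\,\P(D(i,U'))+\ep_i+\ep_{i+1}.
\end{align*}
After division by $\rho\,\pi(U)=(1-\rho)\,\pi(U')$ they become
\begin{align}
f(i,U')&\le f(i,U)+C\ep_i,\label{delete}\\
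f(i+1,U)&\le f(i,U')+C(\ep_i+\ep_{i+1}).\label{insert}
\end{align}

Thus, up to the errors shown, $f$ does not decrease if we delete a site from the
set, or if we insert a site and lower the first argument by one. Starting from
$(j,S)$, delete all the sites of $S$. Next insert and delete one site,
$j-k-|S'|$ times in succession, to reach $(k+|S'|,\emptyset)$. Finally insert the
sites of $S'$, to reach $(k,S')$. In adding up the inequalities (\ref{delete}) and
(\ref{insert}) along this path, each $\ep_i$ occurs at most $L+3$ times. Hence
\[f(j,S)-f(k,S')\le C\sum_{i=k}^j\ep_i=C\,t^{-1/3}\,\E[Z;\,k\le N\le j],\]
and the Cauchy--Schwarz inequality gives the lemma.\qed

\bc{\bf V. End of the proof of the theorems}\ec

By (\ref{H}) we have $H_t(x-1)=m+\ka\,s\,t^{1/3}+O(1)$, so (\ref{weakY}) gives,
uniformly for bounded $u$,
\be\P(N\ge m+u\,t^{1/3})=F_2(s-u/\ka)+o(1).\label{weakN}\ee
Fix $\dl\in(0,1/2)$, let $n=\lfloor\dl\,t^{1/3}\rfloor$, and consider the two sets
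of $n$ integers
\[I_-=\{m-L-n,\ldots,m-L-1\},\ \ \ I_+=\{m+L+1,\ldots,m+L+n\}.\]
For $k\in I_-$, $j\in I_+$ and any $S,S'\subset W$, two applications of Lemma 3 give
\[f(j,S')-\Delta\le f(m-1,S)\le f(k,S')+\Delta,\]
where
\[\Delta=C\,t^{-1/3}\,\P(|N-m|\le n+L)^{1/2}.\]
Average over $S'$ with the weights $\pi(S')$, using
$\sum_{S'}\pi(S')f(i,S')=\P(N=i)$, and then average over $j$ and $k$. The result is
\[\frac{\P(N\in I_+)}n-\Delta\le f(m-1,S)\le\frac{\P(N\in I_-)}n+\Delta.\]
All three probabilities here are evaluated by (\ref{weakN}). In particular
$t^{1/3}\Delta\le C\sqrt\dl+o(1)$, with $C$ independent of $\dl$. We obtain
\begin{align*}
t^{1/3}f(m-1,S)&\ge\frac{F_2(s)-F_2(s-\dl/\ka)}\dl-C\sqrt\dl-o(1),\\
t^{1/3}f(m-1,S)&\le\frac{F_2(s+\dl/\ka)-F_2(s)}\dl+C\sqrt\dl+o(1).
\end{align*}
Let $t\to\iy$ and then $\dl\to0$. Since $F_2'$ is continuous, both difference
quotients tend to $F_2'(s)/\ka$, uniformly in $\s$ and $s$. This proves
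(\ref{goal}), and with it Theorem 3.

When $x\in S$, the event in Theorem 3 says that the particle at $x$ is the $m$th.
Taking $S=W$ therefore gives Theorem 1, and taking $L=G+1$ and $S=\{x\}$ gives
Theorem 2.\qed

\end{document}
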